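\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb P}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calM}{\mathcal M}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\title[Specializations at algebraic parameters]{Specializations of dynatomic polynomials at algebraic parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
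Let $G_n$ be the generic Galois group of the $n^{\text{th}}$ dynatomic polynomial of $x^2+t$. Krumm showed that for $n\in\{5,6,7,9\}$ only finitely many rational values of $t$ give a smaller group. We study all periods, and algebraic values of any degree $D$. For every $n\ge5$ we determine, to within a factor $4n$, the least $D$ for which there are infinitely many exceptions. For all $n$ and $D$ we show that the specialized group has index less than $28D$, apart from finitely many values. The least degree in which the polynomial is reducible infinitely often therefore has order $2^n/n$. We also prove an explicit theorem with no exceptional set. It implies that for $n\ge5$ and every integer $c$ with $|c|\ge 2^{48000n}$, the specialization at $c$ is irreducible and its Galois group contains the commutator subgroup of $G_n$.
\end{abstract}

\maketitle

\section{Introduction}

For an algebraic number $c$, put $\phi_c(x)=x^2+c$. The periodic points of $\phi_c$ occasionally lie in unexpectedly small fields: when $c=-29/16$, the numbers $5/4,-1/4,-7/4$ form a cycle. A conjecture stated in \cite{poonen} predicts that no longer cycle of rational numbers exists. One way to study such coincidences is through the Galois theory of the dynatomic polynomial
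\[\Phi_n(t,x)=\prod_{d\mid n}\left(\phi^d(x)-x\right)^{\mu(n/d)},\qquad \phi(x)=x^2+t.\]
Its degree in $x$ is $2\nu(n)$, where $\nu(n)=\frac12\sum_{d\mid n}\mu(n/d)2^d$. Its roots form $r=2\nu(n)/n\sim 2^n/n$ cycles under $\phi$. Bousch \cite{bousch} proved that its Galois group over $\Q(t)$, and also over $\C(t)$, is $G_n=(\Z/n\Z)\wr S_r$.

Fix a number field $k$, and let $G_{n,c}$ be the Galois group of $\Phi_n(c,x)$ over $k(c)$. When $\Phi_n(c,x)$ is separable, which excludes finitely many $c$, this is a subgroup of $G_n$, defined up to conjugacy. For a positive integer $D$ let
\[E_n(k,D)=\{c\in\bar\Q \;\vert\; [k(c):k]\le D\text{ and }G_{n,c}\not\cong G_n\}.\]
The main theorem of Krumm \cite{krumm} is that $E_n(\Q,1)$ is finite for $n\in\{5,6,7,9\}$. His proof computes with the maximal subgroups of $G_n$, one period at a time, and it gives no bound for the exceptional values. This suggests the following problem.

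\begin{prob}
For which $n$ and $D$ is $E_n(k,D)$ finite? When it is infinite, how small can $G_{n,c}$ be? Can the exceptional values be bounded explicitly?
\end{prob}

To answer the first question, let $\varphi$ be Euler's function, and for each prime $\ell\mid n$ put
\[b_\ell=\sum_{d\mid n,\ \ell\nmid d}\nu(d)\varphi(n/d),\qquad\text{and let}\qquad \beta_n=\min_{\ell\mid n}\frac{\ell-1}{2\ell}\,b_\ell.\]

\begin{thm}\label{thm:finite}
Let $n\ge5$ and let $k$ be a number field.
\begin{enumerate}
\item[(a)] If $D<\beta_n$, then $E_n(k,D)$ is finite.
\item[(b)] If $D\ge\ell b_\ell$ for some prime $\ell\mid n$, then $E_n(k,D)$ is infinite.
\end{enumerate}
In particular, if $q=\ell^a$ is the largest prime power dividing $n$, then $E_n(k,D)$ is finite for $D<q2^{n/q}/16$ and infinite for $D\ge\ell q2^{n/q}$.
\end{thm}

The bounds in (a) and (b) differ by a factor of at most $4n$. We have $\beta_n\ge n/8$, and $\beta_n>1$ for every $n\ge 5$ other than $8$. Thus Krumm's theorem is contained in the case $D=1$. For $n=8$ the answer depends on $k$; see Remark \ref{rem:8}.

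The exceptions in (b) come from abelian quotients of $G_n$. The next theorem shows that the rest of the group survives in much higher degree, and it controls $G_{n,c}$ in every degree. We write $G_n'$ for the commutator subgroup, which has index $2n$ when $n\ge5$.

\begin{thm}\label{thm:index}
Let $n,D\ge1$ and let $k$ be a number field. For all but finitely many $c$ with $[k(c):k]\le D$,
\[|G_n:G_{n,c}|<28D.\]
If $n\ge5$ and $D\le r/28$, then for all but finitely many such $c$ the group $G_{n,c}$ contains $G_n'$ and $\Phi_n(c,x)$ is irreducible over $k(c)$. If $n\ge5$ and $D\ge r/2$, then $\Phi_n(c,x)$ is reducible over $k(c)$ for infinitely many such $c$.
\end{thm}

The linear dependence on $D$ is optimal: for every $n$, index at least $2D$ occurs infinitely often when $D=\nu(n)$.

These two theorems are ineffective. Our third is explicit and has no exceptional set. Write the absolute logarithmic height as $h(c)=\sum_v h_v(c)$, where $v$ runs over the places of $\Q(c)$,
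\[h_v(c)=d_v\log^+|c|_v,\qquad d_v=[\Q(c)_v:\Q_v]/[\Q(c):\Q],\]
and $|\cdot|_v$ extends a standard absolute value of $\Q$.

\begin{thm}\label{thm:explicit}
Let $n\ge5$, let $c\in\bar\Q$ have positive height, and put $s=h(c)/\max_v h_v(c)$. Suppose that
\[s\le r/4\qquad\text{and}\qquad h(c)\ge16000\,n\,s^2\log(8s).\]
Then $\Phi_n(c,x)$ is irreducible over $\Q(c)$, and its Galois group over $\Q(c)$ contains $G_n'$. In particular, this holds for every integer $c$ with $|c|\ge2^{48000n}$.
\end{thm}

Note that $s$ is at most the number of places with $|c|_v>1$, and so at most $[\Q(c):\Q]$ when $c$ is an algebraic integer. The bound for integers is polynomial in $\deg\Phi_n$. We have not optimized the constants.

Apart from \cite{krumm}, the closest earlier results are the following. Kadets and Neftin \cite{kadets-neftin} study Hilbert irreducibility at points of bounded degree for general covers. Their Theorem 1.7, applied to the degree $r$ cover that parametrizes $n$-cycles, gives irreducibility of that cover's fibers for $D$ up to about $n/4$. Doyle and Poonen \cite{doyle-poonen} bound the gonality of the same curve below by $(1/4-o(1))n$, using rational points at infinity and reduction modulo a prime. Ji and Xie \cite{ji-xie} prove that the gonality of dynatomic curves tends to infinity in every non-isotrivial one-parameter family of rational maps.

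Our proofs rest on the fact that the periodic points of $\phi$ have expansions at $t=\infty$ with integer coefficients and a common radius of convergence. For Theorem \ref{thm:index} we turn this into a Poincar\'e inequality by means of the arithmetic Hodge index theorem. The idea of applying that theorem to sections with large complex neighborhoods comes from Bost \cite{bost}. The passage from a Poincar\'e inequality to gonality is due to Hersch \cite{hersch} and Li and Yau \cite{li-yau}; for its arithmetic use see \cite{abramovich,ehk}. Theorem \ref{thm:finite} also uses a theorem of Vojta, as in \cite{kadets-neftin}. Theorem \ref{thm:explicit} uses the auxiliary function method of Sprind\v zuk, Bombieri and D\`ebes \cite{sprindzuk,bombieri,debes}. The new point there is to work with short tuples of periodic points, which keeps the constants linear in $n$.

Section \ref{sec:prelim} collects known facts, and \S\ref{sec:infinity} describes the expansions at infinity. Theorems \ref{thm:index}, \ref{thm:finite} and \ref{thm:explicit} are proved in \S\S\ref{sec:gonality}, \ref{sec:finite} and \ref{sec:explicit}, respectively. In \S\ref{sec:density} we deduce a density result, and in \S\ref{sec:open} we state what remains open.

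\section{Preliminaries}\label{sec:prelim}

Fix $n$. Let $S$ be a splitting field of $\Phi_n$ over $\Q(t)$, and put $G=G_n$. For $H\le G$, let $X_H$ be the smooth projective curve with function field $S^H$. By Bousch's theorem it is geometrically connected. The function $t$ on $X_H$ has degree $|G:H|$, and we call its poles \emph{cusps}.

\subsection{The group $G$}
Assume $n\ge5$, so that $r\ge6$. Write $G=B\rtimes S_r$, where $B=(\Z/n\Z)^r$ is generated by the rotations $\rho_1,\dots,\rho_r$ of the individual cycles. The sum of the $B$-coordinates is a homomorphism $\Sigma:G\to\Z/n\Z$. Put $B_0=B\cap\ker\Sigma$. Then $G/B_0\cong\Z/n\Z\times S_r$, and $G'=B_0\rtimes A_r$ is the normal closure of $A_r$. The group $G'$ is transitive on the roots of $\Phi_n$.

Let $\calC$ be the conjugacy class in $G$ of a transposition of $S_r$. It has $n$ elements $\rho_i^{-a}(i,j)\rho_i^a$ above each transposition $(i,j)$, and it generates $\ker\Sigma$.

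\begin{lem}\label{lem:small-index}
For $n\ge5$, every subgroup $H$ of index less than $r$ contains $G'$.
\end{lem}
\begin{proof}
Every action of $A_r$ on fewer than $r$ points is trivial. So the kernel of the action of $G$ on $G/H$ contains $A_r$, and hence $G'$.
\end{proof}

\subsection{Ramification}
The following is due to Morton and Vivaldi \cite{morton-vivaldi,morton}. In this form it is contained in \cite[\S\S4--5]{krumm}.

\begin{prop}\label{prop:ram}
Let $n\ge5$. The finite branch points of $S/\Q(t)$ form disjoint sets $R_{n,d}$, indexed by the divisors $d$ of $n$.
\begin{enumerate}
\item[(a)] For $d<n$ we have $\#R_{n,d}=\nu(d)\varphi(n/d)$. An inertia generator over a point of $R_{n,d}$ has the form $\rho_i^a$ with $\gcd(a,n)=d$.
\item[(b)] We have $\#R_{n,n}=\nu(n)-\sum_{d\mid n,\,d<n}\nu(d)\varphi(n/d)$. An inertia generator over a point of $R_{n,n}$ lies in $\calC$.
\item[(c)] An inertia generator over $\infty$ is an involution fixing no root.
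\end{enumerate}
\end{prop}

Let $X_0(n)=X_H$, where $H$ is the stabilizer of one cycle. Its function field is generated over $\Q(t)$ by the sum $\tr$ of the points of that cycle \cite[Cor.~3, p.~335]{morton}. The ramification divisor of $t$ on $X_0(n)$ has degree $\#R_{n,n}$ away from the cusps. At the cusps it has degree at most $r/2$, with equality for odd $n$. The Hurwitz formula therefore gives
\begin{equation}\label{eq:Rnn}
\#R_{n,n}\ge 3r/2-2\ge r\qquad(n\ge5).
\end{equation}

\subsection{Points of bounded degree}
Suppose $\Phi_n(c,x)$ is separable. The fiber of $X_H$ over $c$ is then $G/H$, with Galois action through $G_{n,c}$. So $G_{n,c}$ is conjugate to a subgroup of $H$ if and only if this fiber has a $k(c)$-rational point (cf.\ \cite[\S3.3]{serre}). With $k$ and $D$ fixed, we call $H$ \emph{rare} if this happens for only finitely many $c$ with $[k(c):k]\le D$. Subgroups of rare groups are rare.

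\begin{lem}\label{lem:not-rare}
If $\Q(X_H)=\Q(t,y)$ for a nonconstant function $y$ of degree at most $D$, then $H$ is not rare.
\end{lem}
\begin{proof}
The map $(t,y)$ is birational onto its image. Hence, for all but finitely many $a\in\Q$, every point $P$ with $y(P)=a$ satisfies $k(P)=k(t(P))$ and $[k(P):k]\le D$.
\end{proof}

In the opposite direction we use two known theorems.

\begin{thm}\label{thm:cited}
Let $X$ be a smooth projective geometrically connected curve of genus $g$ over $k$.
\begin{enumerate}
\item[(a)] \textup{(Frey \cite[Prop.~2]{frey})} If $X(k)\ne\emptyset$ and $X$ has infinitely many points of degree at most $D$, then $X$ has a nonconstant function of degree at most $2D$.
\item[(b)] \textup{(Vojta \cite[Cor.~0.3]{vojta})} If $f\in k(X)$ is nonconstant and $g-1>(D-1)\deg f$, then only finitely many points $P$ of degree at most $D$ satisfy $k(P)=k(f(P))$.
\end{enumerate}
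\end{thm}

\section{Periodic points near infinity}\label{sec:infinity}

We introduce a parameter $u$ by
\begin{equation}\label{eq:u}
4t=(2u-1)/u^2.
\end{equation}
Thus $1/u$ is the multiplier of a fixed point of $\phi$. The map $u\mapsto t$ has degree $2$, and its branch points are $t=1/4$ and $t=\infty$. Let $\calM$ be the Mandelbrot set, and let $\Omega$ be the set of $u\in\C$ with $t(u)\notin\calM$, including $u=0$. Since $\calM$ lies in the disc $|t|\le2$, the set $\Omega$ contains the disc $|u|<1/4$.

\begin{lem}\label{lem:infinity}\mbox{}
\begin{enumerate}
\item[(a)] The polynomial $\phi^n(x)-x$ has $2^n$ distinct roots in $\Q((u))$, each satisfying $2x\in u^{-1}\Z[[u]]^\times$. These series converge to $2^n$ distinct numbers if $u\in\C_p$ and $0<|u|<1$, or if $u\in\C$ and $0<|u|<1/4$.
\item[(b)] There is $\delta\in\Z[u]$ with $\delta(0)=1$ such that the integral closure of $\Z[u,1/\delta]$ in any field between $\Q(u)$ and $S(u)$ is finite \'etale over $\Z[u,1/\delta]$.
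\item[(c)] The extension $S(u)/\Q(u)$ is unramified over $\Omega$. There is a conformal map $z$ of $\Omega$ onto the unit disc with $z=2u+O(u^2)$.
\end{enumerate}
\end{lem}
\begin{proof}
The substitution $x=(1-2\eta)/(2u)$ conjugates $\phi$ to the map $\eta\mapsto\eta(1-\eta)/u$. The fixed points of $\phi^n$ therefore correspond to the solutions of
\[\eta_i^2=\eta_i-u\eta_{i+1}\qquad(i\in\Z/n\Z).\]
These equations define a free $\Z[u]$-algebra of rank $2^n$, with the squarefree monomials as a basis. Modulo $u$ it is $\Z^{2^n}$, so its discriminant $\delta$ satisfies $\delta(0)=1$. The property in (b) is preserved by composita and subextensions, so (b) follows. By Hensel's lemma each element of $\{0,1\}^n$ lifts to a unique solution in $\Z[[u]]^n$. This proves (a), except for the complex case.

For $t\notin\calM$ all periodic points are repelling, so $\phi^n(x)-x$ has simple roots. This gives the complex case of (a) and the first assertion of (c). By Douady and Hubbard \cite{douady-hubbard}, there is a conformal map $\Psi$ from $\C\setminus\calM$ onto the exterior of the unit disc with $\Psi(t)\sim t$ at infinity. Since $1/4\in\calM$, the double cover $\Omega\to\PP^1(\C)\setminus\calM$ is branched only over $\infty$. We may therefore take $z=(-\Psi(t))^{-1/2}$.
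\end{proof}

By (a), $S$ embeds in $\Q((u))$. Since $S/\Q(t)$ is Galois, every cusp of every $X_H$ is rational.

\section{A lower bound for the gonality}\label{sec:gonality}

\begin{prop}\label{prop:gonality}
For every $n$, every $H\le G_n$, and every nonconstant function $f\in\C(X_H)$,
\[|G_n:H|\le8(1+\log2)\deg f<14\deg f.\]
\end{prop}

Let $Y$ be the curve with function field $S^H(u)\subset\Q((u))$, and let $m$ be the degree of $u$ on $Y$. The curve $Y$ is geometrically connected. By Lemma \ref{lem:infinity}, the zeros of $u$ are $m$ distinct rational points $P_1,\dots,P_m$.

Let $a_1,\dots,a_m$ be real numbers with sum $0$. There is a harmonic function $U$ on $Y(\C)\setminus\{P_1,\dots,P_m\}$, unique up to an additive constant, such that
\[U=-a_i\log|u|+\alpha_i+o(1)\quad\text{at }P_i\]
for some real numbers $\alpha_i$.

\begin{lem}\label{lem:hodge}
We have $\sum a_i\alpha_i\le0$.
\end{lem}
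\begin{proof}
The sum is a quadratic form in the $a_i$, so we may assume that they are integers. By Lemma \ref{lem:infinity}(b), the normalization of $\PP^1_\Z$ in $\Q(Y)$ is \'etale over a neighborhood of the section $u=0$. The preimage of that section is finite \'etale over $\Z$. It is therefore a disjoint union of sections $\mathcal P_1,\dots,\mathcal P_m$, each defined locally by $u=0$. Resolving the singularities, all of which lie elsewhere, we get a regular projective model of $Y$.

On this model give $\mathcal L=\mathcal O(\sum a_i\mathcal P_i)$ the metric for which the canonical rational section has norm $e^{-U}$. This metric is smooth and flat. The restriction of $\mathcal L$ to $\mathcal P_i$ is freely generated by $u^{-a_i}$, which has norm $e^{-\alpha_i}$, so its arithmetic degree is $\alpha_i$. Since the curvature vanishes, the arithmetic self-intersection of $\mathcal L$ equals $\sum a_i\alpha_i$.

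The Hodge index theorem of Faltings \cite{faltings} and Hriljac \cite{hriljac} states that a line bundle with a flat metric on a regular projective arithmetic surface has self-intersection at most $0$. (In genus $0$ this reduces to the same assertion for vertical divisors.) The lemma follows.
\end{proof}

By Lemma \ref{lem:infinity}(c), the preimage of $\Omega$ in $Y(\C)$ consists of $m$ disjoint discs. The $i^{\text{th}}$ has center $P_i$ and coordinate $z$. Fix $0<\varrho<1$, and let $\mu_i$ be the uniform probability measure on the circle $|z|=\varrho$ in the $i^{\text{th}}$ disc. For real Lipschitz functions on $Y(\C)$ put
\[\calE(F_1,F_2)=\frac1{2\pi}\int_{Y(\C)}dF_1\wedge *dF_2,\qquad \calE(F)=\calE(F,F).\]

\begin{lem}\label{lem:poincare}
If $F$ is smooth and $\sum\mu_i(F)=0$, then
\[\sum\mu_i(F^2)\le\bigl(1+\log(2/\varrho)\bigr)\,\calE(F).\]
\end{lem}
\begin{proof}
Take $a_i=\mu_i(F)$. On the $i^{\text{th}}$ disc, $U=-a_i\log|z|+U_i$, where $U_i$ is harmonic and $U_i(P_i)=\alpha_i+a_i\log2$. Let $V$ equal $-a_i\log\varrho+U_i$ on the part $|z|\le\varrho$ of the $i^{\text{th}}$ disc, and let $V=U$ elsewhere. Then $V$ is Lipschitz and its Laplacian is $-2\pi\sum a_i\mu_i$. Hence $\calE(V,F)=\sum a_i^2$, and Lemma \ref{lem:hodge} gives
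\[\calE(V)=\sum a_i\mu_i(V)=\sum a_i\bigl(\alpha_i+a_i\log(2/\varrho)\bigr)\le\log(2/\varrho)\sum a_i^2.\]
By the Cauchy--Schwarz inequality, $\sum\mu_i(F)^2\le\log(2/\varrho)\,\calE(F)$.

If $F$ has Fourier coefficients $F_j$ on the $i^{\text{th}}$ circle, then
\[\mu_i(F^2)-\mu_i(F)^2=\sum_{j\ne0}|F_j|^2\le\sum_j|j|\,|F_j|^2.\]
The last sum is the energy of the harmonic extension of $F$ to the interior of the circle. So it is at most the contribution of that interior to $\calE(F)$. Summing over $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gonality}]
Let $e$ be the degree of $Y\to X_H$, so that $2m=e|G:H|$. View $f$ as a holomorphic map of degree $e\deg f$ from $Y(\C)$ to the unit sphere in $\R^3$, with coordinates $F_1,F_2,F_3$. The push-forward of $\sum\mu_i$ has no atoms. By Hersch's lemma \cite{hersch,li-yau}, we may compose $f$ with a M\"obius transformation so that the center of mass of this measure is the origin.

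The Dirichlet integral of a holomorphic map is twice the area it covers, so $\sum_j\calE(F_j)=4e\deg f$. Applying Lemma \ref{lem:poincare} to each $F_j$, and using $\sum F_j^2=1$, we obtain
\[m\le4\bigl(1+\log(2/\varrho)\bigr)e\deg f.\]
Now let $\varrho\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
If $|G:H|\ge28D$, then $X_H$ has no nonconstant function of degree at most $2D$, by Proposition \ref{prop:gonality}. So $H$ is rare, by Theorem \ref{thm:cited}(a). As $G$ has finitely many subgroups, the first assertion follows. The second follows from Lemma \ref{lem:small-index}.

By Lemma \ref{lem:infinity}(a), a root of $\Phi_n$ has poles of half the order of those of $t$. Hence $\tr$ has degree at most $r/2$ on $X_0(n)$. By Lemma \ref{lem:not-rare}, for $D\ge r/2$ there are infinitely many $c$ such that $\Phi_n(c,x)$ has a factor of degree $n$ over $k(c)$.
\end{proof}

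In the same way, a root $x$ is a function of degree $\nu(n)$ on the quotient by its stabilizer, which has index $2\nu(n)$. This justifies the remark following Theorem \ref{thm:index}.

\section{Finiteness of the exceptional sets}\label{sec:finite}

Throughout this section $n\ge5$. For $H\le G$ put
\[\theta(H)=\frac{\deg\mathcal R_H}{2|G:H|},\]
where $\mathcal R_H$ is the ramification divisor of $t$ on $X_H$. By the Hurwitz formula and Theorem \ref{thm:cited}(b),
\begin{equation}\label{eq:vojta}
H\text{ is rare whenever }D<\theta(H).
\end{equation}
Let $\pi(H)$ be the proportion of elements of $\calC$ that lie outside $H$. This is also the proportion of points of $G/H$ moved by an element of $\calC$. Proposition \ref{prop:ram}(b) therefore gives
\begin{equation}\label{eq:theta}
\theta(H)\ge\tfrac14\,\pi(H)\,\#R_{n,n}.
\end{equation}

\begin{lem}\label{lem:pi}
If $H$ does not contain $\calC$ and stabilizes no cycle, then
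\[\pi(H)\ge\min\left(\frac12,\frac{4(r-2)}{r(r-1)}\right).\]
\end{lem}
\begin{proof}
The image of $H\cap\calC$ in $S_r$ is a set of transpositions. The orbits of the group they generate are permuted by $H$. Suppose there are several orbits. Their sizes cannot be $r-1$ and $1$, since $H$ stabilizes no cycle. Hence at least $2(r-2)$ transpositions join different orbits, and no element of $\calC$ above these lies in $H$.

Suppose there is one orbit, so that $H$ maps onto $S_r$. If $\pi(H)<1/2$, then for some $i,j$ the group $H$ contains $\rho_i^{-a}(i,j)\rho_i^a$ for two consecutive residues $a$. It then contains $\rho_i\rho_j^{-1}$, and by conjugation all of $B_0$. It follows that $H\supseteq\calC$, a contradiction.
\end{proof}

We next estimate $\beta_n$. Table \ref{table} lists the first values.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$n$ & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12\\ \hline
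$r$ & 6 & 9 & 18 & 30 & 56 & 99 & 186 & 335\\ \hline
$\beta_n$ & $8/5$ & $5/4$ & $18/7$ & 1 & 2 & $16/5$ & $50/11$ & $5/2$\\ \hline
\end{tabular}
\medskip
\caption{The numbers $r$ and $\beta_n$ for small periods.}\label{table}
\end{table}

\begin{lem}\label{lem:beta}
Let $q=\ell^a$ be the largest prime power dividing $n$. Then
\[\beta_n\ge q2^{n/q}/16\ge n/8\qquad\text{and}\qquad b_\ell\le q2^{n/q}.\]
If $n\ge9$, then $\beta_n\le r/28$.
\end{lem}
\begin{proof}
Let $q_1$ be the exact power of a prime $p$ dividing $n$, and put $e=n/q_1$. Then $b_p=\varphi(q_1)\sum_{d\mid e}\nu(d)\varphi(e/d)$. The sum is at least $\sum_{d\mid e}\nu(d)=2^{e-1}$. It is at most $2\nu(e)\le2^e$, because the formula for $\#R_{e,e}$ in Proposition \ref{prop:ram}(b), which holds for all $e\ge1$, has a nonnegative value. Hence
\[b_p\le q_12^{n/q_1}\qquad\text{and}\qquad\frac{p-1}{2p}\,b_p\ge\frac{q_12^{n/q_1}}{16}.\]
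If $q_1\ne q$, then $n/q_1-n/q\ge q-q_1$, and so $q_12^{n/q_1}\ge q2^{n/q}$. Also $2^{n/q}\ge2n/q$. This proves the displayed inequalities of the lemma.

For $9\le n\le12$ the last assertion is read from the table. For $n\ge13$ we have $4\le q\le n$, and so $q2^{n/q}\le\max(4\cdot2^{n/4},2n)=2^{n/4+2}$. Therefore
\[28\beta_n\le28\cdot2^{n/4+1}\le(2^n-2^{n/2+1})/n\le r.\qedhere\]
\end{proof}

For a prime $\ell\mid n$, let $M_\ell$ be the kernel of $\Sigma$ modulo $\ell$. The curve $X_{M_\ell}$ is a cyclic cover of the $t$-line of degree $\ell$. By Proposition \ref{prop:ram}, its finite branch points are the elements of the sets $R_{n,d}$ with $\ell\nmid d$. There are $b_\ell$ of these.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
For (a), assume $1\le D<\beta_n$; in particular $n\ne8$. We show that every proper subgroup $H$ is rare.

\emph{Case 1: $H\supseteq\calC$.} Then $H\supseteq\ker\Sigma$, so $H\le M_\ell$ for some $\ell$. We have $\theta(M_\ell)\ge(\ell-1)b_\ell/(2\ell)\ge\beta_n$, and \eqref{eq:vojta} applies.

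\emph{Case 2: $H\not\supseteq\calC$ and $D\le r/28$.} If $H\not\supseteq G'$, then $|G:H|\ge r\ge28D$, and $H$ is rare as in the proof of Theorem \ref{thm:index}. If $H\supseteq G'$, then $H$ is normal, so $\pi(H)=1$. In that case $\theta(H)\ge r/4>D$ by \eqref{eq:Rnn} and \eqref{eq:theta}.

By Lemma \ref{lem:beta}, these two cases cover all $n\ge9$.

\emph{Case 3: $H\not\supseteq\calC$ and $n\in\{5,6,7\}$.} For $n=5,6,7$ respectively, we have $D\le1,1,2$ and $\#R_{n,n}=11,20,57$. If $H$ stabilizes no cycle, then Lemma \ref{lem:pi} and \eqref{eq:theta} give $\theta(H)\ge11/8,\ 35/18,\ 152/51$, which suffices.

It remains to treat the stabilizer $H$ of a cycle. For $n=5$ we have $\theta(H)=(11+3)/12>1$, and for $n=6$ we have $\theta(H)\ge20/18>1$. For $n=7$ the Hurwitz formula shows that $X_0(7)$ has genus $16$. By Lemma \ref{lem:infinity}(a), $\tr$ has a simple pole at each of the $9$ cusps, so its degree is $9$. If $X_0(7)$ had infinitely many points of degree at most $2$, it would be a double cover of a curve of genus at most $1$ \cite{harris-silverman}. As $9$ is odd, the Castelnuovo--Severi inequality would then bound its genus by $2+8=10$. This contradiction proves (a).

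For (b), let $g$ be the genus of $X_{M_\ell}$. This cover has at most $b_\ell+1$ branch points, so $2g+1\le\ell b_\ell$. Choose $j\in\{2g,2g+1\}$ not divisible by $\ell$. By Riemann--Roch there is $y\in\Q(X_{M_\ell})$ whose only pole is at a cusp and has order $j$. Since $\ell\nmid\deg y$, we have $y\notin\Q(t)$. Since $\ell$ is prime, $y$ generates $\Q(X_{M_\ell})$ over $\Q(t)$. Now apply Lemma \ref{lem:not-rare}.

The final assertion of the theorem follows from Lemma \ref{lem:beta}.
\end{proof}

\begin{rem}\label{rem:8}
For $n=8$ and $D=1$, Case 2 applies, so every proper subgroup not contained in $M_2$ is rare. The finite branch points of $X_{M_2}$ are given by $4t=2\zeta-\zeta^2$ with $\zeta^4=-1$, and its cusps are rational. It is therefore the curve
\[y^2=\tau^4+2\tau^2-16\tau+17,\qquad\tau=4t,\]
which is isomorphic to the elliptic curve $y^2=x(x+1)(x+4)$. Thus $E_8(k,1)$ is finite exactly when this curve has rank $0$ over $k$. This holds for $k=\Q$, the curve being 24A1 in \cite{cremona}, but it fails for suitable $k$.
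\end{rem}

\section{Explicit bounds}\label{sec:explicit}

In this section $k=\Q$ and $n\ge5$. By a \emph{$\kappa$-tuple} we mean an ordered tuple of $\kappa$ roots of $\Phi_n$ lying in distinct cycles. The group $G$ is transitive on $\kappa$-tuples. The \emph{density} of a set of $\kappa$-tuples is its proportion among all of them. We show first that a subgroup not containing $G'$ has an orbit of small density on short tuples. We then show that such an orbit forces $h(c)$ to be small.

\subsection{Orbits on tuples}
We use one consequence of the classification of finite simple groups: a $6$-transitive subgroup of $S_j$ contains $A_j$ \cite{cameron}.

\begin{lem}\label{lem:six}
Let $j\ge8$. A subgroup $H$ of $(\Z/n\Z)\wr S_j$ that is transitive on $6$-tuples contains the commutator subgroup.
\end{lem}
\begin{proof}
The image of $H$ in $S_j$ contains $A_j$. Hence $H_1=H\cap(\Z/n\Z)^j$ is stable under $A_j$. We claim that the differences $b_i-b_{i'}$, for $b\in H_1$, generate $\Z/n\Z$.

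If not, they are all divisible by a prime $\ell\mid n$. Let $H_2$ be the subgroup of $H$ stabilizing each of the first three cycles. By transitivity on $3$-tuples, it acts on them through the whole group $(\Z/n\Z)^3$. So $H_2/H_1$ maps onto $\F_\ell^3/\langle(1,1,1)\rangle\cong\F_\ell^2$. But $H_2/H_1$ is $A_{j-3}$ or $S_{j-3}$, which has cyclic abelianization. This proves the claim.

Let $b\in H_1$. Subtracting from $b$ its image under a suitable $3$-cycle gives $b'\in H_1$ with at most three nonzero coordinates, and with $b'_i=b_i-b_{i'}$. Subtract from $b'$ its image under a double transposition that moves $i$ and three indices outside this $3$-cycle. The result is $(\rho_i\rho_p^{-1})^{b_i-b_{i'}}$ for some $p\neq i$. By the claim and the action of $A_j$, the group $H$ contains all vectors with sum $0$. The quotient of $H$ by these vectors is a subgroup of $\Z/n\Z\times S_j$, and its commutator subgroup is $A_j$. The lemma follows.
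\end{proof}

\begin{lem}\label{lem:orbit}
Let $e\ge1$ be an integer, and let $H\le G$ not contain $G'$. For some $\kappa\le12e$, the group $H$ has an orbit on $\kappa$-tuples of density at most $\max(2^{-e},1/r)$.
\end{lem}
\begin{proof}
If $r\le12e$, take $\kappa=r$. The action of $G$ on $r$-tuples is regular, so every orbit has density $1/|G:H|\le1/r$, by Lemma \ref{lem:small-index}.

Suppose $r>12e$. Starting from the empty tuple, we try to perform the following step $e$ times. If the stabilizer in $H$ of the current tuple is intransitive on the $6$-tuples taken from the remaining cycles, we append a $6$-tuple from a smallest orbit. This multiplies the density of the $H$-orbit by at most $1/2$. If all $e$ steps can be performed, we are done.

Otherwise the process stops at a tuple of length at most $6e-6$. Let $I$ be the set of remaining cycles, so that $\#I>r/2+6$. By Lemma \ref{lem:six}, $H$ contains the commutator subgroup $G'_I$ of the wreath product supported on $I$. Any two $H$-translates of $I$ overlap, and for overlapping sets of this size $G'_I$ and $G'_J$ generate $G'_{I\cup J}$. So $H$ contains $G'_O$, where $O$ is the union of the translates of $I$. Since $H\not\supseteq G'$, the complement of $O$ is an $H$-stable set of $\kappa$ cycles with $1\le\kappa\le6e-6$. A $\kappa$-tuple taken from these cycles has an orbit of density at most $1/\binom r\kappa\le1/r$.
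\end{proof}

\subsection{Radii of convergence}
For a place $v$ of a number field $L$, write $d_v=[L_v:\Q_v]/[L:\Q]$. Let $\C_v$ be the completion of an algebraic closure of $L_v$.

\begin{lem}\label{lem:radius}
Let $c,x_0\in L$, where $x_0$ is a simple root of $\phi_c^n(x)-x$. Let $x(t)\in L[[t-c]]$ be the root of $\phi^n(x)-x$ with $x(c)=x_0$. There are numbers $0<\varrho_v\le1$, almost all equal to $1$, such that $x(t)$ converges and satisfies $|x(t)-x_0|_v\le1$ for $|t-c|_v<\varrho_v$, and
\[\sum_vd_v\log(1/\varrho_v)=3n\bigl(h(c)+\log8\bigr)+\log64.\]
\end{lem}
\begin{proof}
Put $\Gamma=\max(1,|c|_v)$ if $v$ is finite, and $\Gamma=8\max(1,|c|_v)$ if $v$ is archimedean. The periodic points $x_i=\phi_c^i(x_0)$ have absolute value at most $\max(1,|c|_v)^{1/2}$ in the first case, and at most twice this in the second. The differences $\xi_i=\phi^i_{c+\tau}(x_0+\xi)-x_i$ satisfy $\xi_{i+1}=2x_i\xi_i+\xi_i^2+\tau$. By induction, if $|\tau|,|\xi|\le\Gamma^{-n}$, then $|\xi_i|\le\Gamma^{i-n}$ for $0\le i\le n$.

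Put $J=(\phi_c^n)'(x_0)-1\ne0$. Consider $\xi_n-\xi$ as a polynomial in $\tau$ and $\xi$. Rescale both variables by an element of absolute value $\Gamma^{-n}$, and divide by $2$ if $v$ is archimedean. We obtain a polynomial $P(\tau,\xi)$ with $P(0,0)=0$ and $|P|\le1$ on the unit polydisc. The number $\omega=|P_\xi(0,0)|\le1$ equals $\Gamma^{-n}|J|_v$, or half of this in the archimedean case.

If $v$ is finite, Hensel's lemma gives an analytic solution $\xi(\tau)$ of $P=0$ with $|\xi|\le1$ on the disc $|\tau|<\omega^2$. If $v$ is archimedean, then on the circle $|\xi|=\omega/4$ we have
\[|P(0,\xi)-P_\xi(0,0)\xi|\le\omega^2/8\qquad\text{and}\qquad|P(\tau,\xi)-P(0,\xi)|\le2|\tau|.\]
So Rouch\'e's theorem gives such a solution on $|\tau|<\omega^2/16$. We may thus take $\varrho_v=\Gamma^{-3n}|J|_v^2$ for finite $v$, and $\varrho_v=\Gamma^{-3n}|J|_v^2/64$ for archimedean $v$. The stated identity follows from the product formula for $J$.
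\end{proof}

\subsection{An auxiliary function}

\begin{prop}\label{prop:aux}
Let $c\in\bar\Q$, and let $v$ be a place of $\Q(c)$ with $w=h_v(c)\ge100$. Put $h=h(c)$ and $s=h/w$. Then $\phi_c^n(x)-x$ is separable. If $G_{n,c}$ has an orbit on $\kappa$-tuples of density at most $1/(4s)$, then
\[w^2<900\,\kappa nh.\]
\end{prop}
\begin{proof}
We have $|c|_v\ge e^{100}$. On the disc $|t-c|_v<1$ in $\C_v$, equation \eqref{eq:u} has an analytic solution $u(t)$, namely $1/u=1+\sqrt{1-4t}$. It satisfies
\begin{equation}\label{eq:usmall}
|u(t)|_v\le2|c|_v^{-1/2}.
\end{equation}
Separability now follows from Lemma \ref{lem:infinity}(a).

Let $X$ be the curve whose function field is generated over $\Q(t)$ by the entries of one $\kappa$-tuple, and let $m$ be the degree of $t$ on $X$. The given orbit is a set $Z$ of points of $X$ above $c$, conjugate over $\Q(c)$. Its cardinality $z$ is at most $m/(4s)$. By Proposition \ref{prop:ram}(c), $X$ has $m/2$ cusps, each with local parameter $u$.

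The $m$ branches of $X$ over the disc $|t-c|_v<1$ are obtained by substituting $u(t)$ into the $m$ tuples of series of Lemma \ref{lem:infinity}(a). Each such tuple is an expansion at a cusp. Hence we may choose a set $A$ of exactly $z$ cusps such that every branch through a point of $Z$ is an expansion at a cusp in $A$.

\emph{Construction.} Choose a basis $y_1,\dots,y_m$ of $\Q(X)$ over $\Q(t)$ consisting of monomials in the numbers $2x$, where $x$ runs over the entries of the tuple. Put $\epsilon=20/w\le1/5$. For a large integer $N$ let
\[W=\lfloor(1-\epsilon)mN/z\rfloor\qquad\text{and}\qquad T=W-2N>0.\]
In what follows $N\to\infty$, and implied constants may depend on everything except $N$. We look for a function
\[F=\sum_{i=1}^m\sum_{l=0}^{N-1}a_{il}(4t)^ly_i,\qquad a_{il}\in\Z,\]
that vanishes to order at least $T$ at each cusp in $A$.

Each $(4t)^ly_i$ has an expansion in $\Z((u))$ with a pole of order at most $2N+O(1)$. So we must solve at most $zW+O(1)$ linear equations in $mN$ unknowns. On the complex circle $|u|=1/5$ we have $|4t|\le35$. The coefficients of the equations are therefore integers of size $O(35^N5^T)=O(6^W)$. By Siegel's lemma there is a solution $F\ne0$ whose largest coefficient $\|a\|$ satisfies
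\begin{equation}\label{eq:siegel}
\log\|a\|\le\frac{1-\epsilon}{\epsilon}\,W\log6+o(W).
\end{equation}

\emph{Counting zeros.} Let $j\ge0$ be the common order of vanishing of $F$ at the points of $Z$. The poles of $F$ lie at the cusps outside $A$. As $X$ is geometrically connected,
\[zT+zj\le(m/2-z)\,2N+O(1).\]
Hence $zj\le\epsilon mN+O(1)$, and so
\begin{equation}\label{eq:j}
j\le\tfrac54\epsilon W+O(1).
\end{equation}

\emph{The product formula.} Fix $Q\in Z$, and let $L$ be its field of definition over $\Q(c)$. Let $f_j\in L^\times$ be the leading coefficient of the expansion of $F$ at $Q$ in powers of $t-c$. For each place $v'$ of $L$, let $\varrho_{v'}$ be the product of the radii that Lemma \ref{lem:radius} assigns to the $\kappa$ entries of $Q$. Since $h\ge100$,
\begin{equation}\label{eq:Lambda}
\Lambda:=\sum_{v'}d_{v'}\log(1/\varrho_{v'})\le3.1\,\kappa nh.
\end{equation}
Let $\|F\|_{v'}$ be the supremum of the absolute value of this expansion on the disc $|t-c|_{v'}<\varrho_{v'}$. By Cauchy's inequality, $|f_j|_{v'}\le\varrho_{v'}^{-j}\|F\|_{v'}$.

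Put $\Theta_{v'}=\log\|a\|+W\log6$ if $v'$ is archimedean, and $\Theta_{v'}=0$ otherwise. If $v'\nmid v$, estimating $F$ term by term gives
\[\log\|F\|_{v'}\le N\log^+|c|_{v'}+\Theta_{v'}+o(W),\]
and the error term is absent for almost all $v'$.

If $v'\mid v$, then the branch through $Q$ is an expansion at a cusp in $A$, where $F\in u^T\Z[[u]]$. We use \eqref{eq:usmall}. In the archimedean case we also apply the maximum principle to $u^{-T}F$ on $|u|\le1/5$. This gives
\[\log\|F\|_{v'}\le T\bigl(\log2-\tfrac12\log|c|_v\bigr)+\Theta_{v'}+o(W).\]
The product formula for $f_j$, together with \eqref{eq:siegel}, now yields
\[0\le N(h-w)-\frac{Tw}2+T\log2+\frac{W\log6}{\epsilon}+j\Lambda+o(W).\]

The first two terms add up to $Nh-Ww/2$. Since $m/z\ge4s$ and $\epsilon\le1/5$, we have $Nh\le\frac5{16}Ww+O(1)$. Divide by $W$, use \eqref{eq:j}, and let $N\to\infty$. We obtain
\[\frac{3w}{16}\le\log2+\frac{\log6}{\epsilon}+\frac54\epsilon\Lambda\le\frac2\epsilon+\frac54\epsilon\Lambda=\frac w{10}+\frac{25\Lambda}{w}.\]
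Thus $w^2\le2000\Lambda/7$, and the result follows from \eqref{eq:Lambda}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Choose $v$ with $w=h_v(c)$ maximal. Then $w=h(c)/s\ge100$, so $\Phi_n(c,x)$ is separable by Proposition \ref{prop:aux}. Suppose that $G_{n,c}\not\supseteq G'$, and apply Lemma \ref{lem:orbit} with $e=\lceil\log_2(4s)\rceil$. Since $s\le r/4$, we get an orbit of density at most $1/(4s)$ on $\kappa$-tuples, with $\kappa\le12\log_2(8s)$. Proposition \ref{prop:aux} gives
\[h(c)<900\,\kappa ns^2<16000\,n\,s^2\log(8s),\]
contrary to hypothesis. So $G_{n,c}\supseteq G'$, and in particular $\Phi_n(c,x)$ is irreducible. For an integer $c$ with $|c|>1$ we have $s=1\le r/4$ and $h(c)=\log|c|$.
\end{proof}

\section{Density results}\label{sec:density}

Krumm \cite{krumm} conjectured that for $n>3$ and $c\in\Q$, the primes $p$ such that $\phi_c$ has no point of period $n$ in $\Q_p$ have positive density. Our results give the following.

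\begin{cor}
Let $n\ge5$. Let $\delta_{n,c}$ be the density of the set of primes $\mathfrak p$ of $k(c)$ such that $\phi_c$ has no point of period $n$ in $k(c)_{\mathfrak p}$. Then $\delta_{n,c}\ge1-1/n$ in each of the following cases:
\begin{enumerate}
\item[(a)] for all but finitely many $c$ with $[k(c):k]\le r/28$;
\item[(b)] when $k=\Q$, for every $c$ satisfying the hypotheses of Theorem \ref{thm:explicit}.
\end{enumerate}
\end{cor}
\begin{proof}
In both cases $G_{n,c}$ is a transitive subgroup of $G_n$, so its elements fix one root on average. An element that fixes a root fixes all $n$ roots in the same cycle. Hence the proportion of elements fixing a root is at most $1/n$. Now apply the Chebotarev density theorem.
\end{proof}

\section{The exceptional sets}\label{sec:open}

Three questions are left open. First, Theorem \ref{thm:finite} does not give the exact least degree in which $E_n(k,D)$ is infinite. For large $n$, the proof reduces this to a question about points of low degree on the cyclic covers $X_{M_\ell}$ and on the double covers of the $t$-line.

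Second, Theorem \ref{thm:explicit} does not control the image of $G_{n,c}$ in $G_n/G_n'$. It also does not apply to rational numbers whose height is spread evenly over many places. So it does not make the finiteness of $E_n(\Q,1)$ effective.

Third, our exceptional sets depend on $n$. Krumm \cite{krumm} showed that $0$ and $-2$ are always exceptional, and one may ask whether $E_n(\Q,1)=\{0,-2\}$ for all large $n$. A positive answer would bound the periods of rational cycles of quadratic polynomials over $\Q$. Our methods do not give this.

\end{document}
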